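\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\mc}{\mathcal}

\title{The set of possible blow-up points in chemotaxis systems with spatially heterogeneous logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We determine where solutions of
\begin{align*}
u_t&=\Delta u-\nabla\cdot(u\nabla v)+\kappa(x)u-\mu(x)u^2,\\
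0&=\Delta v-v+u
\end{align*}
in smooth bounded domains $\Om\subset\R^n$ can blow up in finite time. Let $\kappa$ and $\mu\ge0$ be H\"older continuous. If $n=2$, a point of $\Ombar$ is a blow-up point of some solution if and only if it is a zero of $\mu$. If $n\ge3$, every blow-up point lies in $\{\mu<\frac{n-2}n\}$, and for smooth coefficients every point of $\Om$ in this set does occur. No symmetry is assumed. For merely continuous $\mu$ and $n=2$ we also show that zeros at which $\mu$ vanishes slowly enough are never blow-up points.
\end{abstract}

\section{Introduction}
Chemotaxis drives cells together, while death by overcrowding thins them out. If the death rate varies from place to place, one expects the outcome of this competition to be decided locally. We study this for
\begin{subequations}\label{sys}
\begin{align}
u_t&=\Delta u-\nabla\cdot(u\nabla v)+\kappa(x)u-\mu(x)u^2&&\text{in }\Om\times(0,T),\\
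0&=\Delta v-v+u&&\text{in }\Om\times(0,T),\\
\partial_\nu u&=\partial_\nu v=0&&\text{on }\partial\Om\times(0,T),\\
u(\cdot,0)&=u_0&&\text{in }\Om,
\end{align}
\end{subequations}
where $\Om\subset\R^n$, $n\ge2$, is a smooth bounded domain, $\mu\ge0$ and $0\le u_0\in C^0(\Ombar)$.

\medskip\noindent\textbf{Constant coefficients.}
Solutions are global if $\mu>\frac{n-2}n$ \cite{TW}, and for $n\ge3$ also if $\mu=\frac{n-2}n$ \cite{KS}. With a simplified second equation, radial blow-up occurs for $n\ge5$ and $\mu<\frac{n-4}n$ \cite{F21}. Liu, Wang and Zhou \cite{LWZ} closed the gap for radial solutions in $\R^3$, where they obtain blow-up for all $\mu<\frac13$. They note that their method carries over to higher dimensions, and they name nonradial solutions and bounded domains as expected extensions.

\medskip\noindent\textbf{Variable coefficients and the location of blow-up.}
We call $x\in\Ombar$ a \emph{blow-up point} of a solution with maximal existence time $T<\infty$ if $u(x_j,t_j)\to\infty$ for some $x_j\to x$ and $t_j\to T$. Black, Fuest, Lankeit and Mizukami \cite{BFLM} proved that for $n=2$ and continuous coefficients all blow-up points are zeros of $\mu$. The same holds for the fully parabolic planar system \cite{FLM}. In the opposite direction, Fuest \cite{F20} found radial solutions in a disc which blow up, again for a simplified second equation, when the coefficients are radially monotone and $\mu(x)\le C|x|^2$. For the planar system without sources, much more is known about the location and the mechanism of blow-up; see \cite{Nagai,SS,RS,CGMN} and the recent preprints \cite{BC,CS}.

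This leaves two questions. Is every zero of $\mu$ a blow-up point of some solution, and what replaces the zero set if $n\ge3$? Let $\mc P\subset\Ombar$ be the set of all points which are blow-up points for at least one choice of $u_0$.

\begin{thm}\label{th:char}
Let $\kappa$ and $\mu\ge0$ be H\"older continuous in $\Ombar$.
\begin{enumerate}
\item[(i)] If $n=2$, then $\mc P=\{x\in\Ombar\mid\mu(x)=0\}$.
\item[(ii)] If $n\ge3$, then $\mc P\subset\{x\in\Ombar\mid\mu(x)<\frac{n-2}n\}$. If moreover $\kappa,\mu\in C^\infty(\Om)$, then
\[\mc P\cap\Om=\Big\{x\in\Om\ \Big|\ \mu(x)<\frac{n-2}n\Big\}.\]
\end{enumerate}
\end{thm}

The two inclusions come from the following local statements.

\begin{thm}\label{th:bdd}
Let $\kappa,\mu\in C^0(\Ombar)$ with $\mu\ge0$, let $(u,v)$ be a classical solution of \eqref{sys} with $T<\infty$, and let $x_0\in\Ombar$. Suppose that either
\begin{enumerate}
\item[(a)] $n=2$ and $\displaystyle\int_0^1\Big(\int_{\Om\cap B_r(x_0)}\frac1\mu\Big)^{-1}r\dd r=\infty$, or
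\item[(b)] $n\ge3$ and $\mu(x)\ge\frac{n-2}n-L|x-x_0|^\alpha$ near $x_0$ for some $L>0$ and $\alpha\in(0,1]$.
\end{enumerate}
Then $u$ is bounded in $(\Om\cap B_r(x_0))\times(0,T)$ for some $r>0$.
\end{thm}

\begin{thm}\label{th:blow}
Let $\kappa$ and $\mu\ge0$ be H\"older continuous in $\Ombar$. Then $x_0\in\mc P$ if either
\begin{enumerate}
\item[(a)] $n=2$, $x_0\in\Ombar$ and $\mu(x_0)=0$, or
\item[(b)] $n\ge3$, $x_0\in\Om$, $\mu(x_0)<\frac{n-2}n$, and $\kappa,\mu$ are smooth near $x_0$.
\end{enumerate}
\end{thm}

\begin{rem}
The hypotheses of Theorem~\ref{th:bdd} hold whenever $\mu(x_0)>\frac{n-2}n$, so this theorem contains the result of \cite{BFLM} and extends it to all dimensions. Condition (a) also holds if $\mu(x)\ge c/|\log|x-x_0||$ near $x_0$. Hence Theorem~\ref{th:char}\,(i) is false for merely continuous $\mu$. For $n\ge3$ we do not know whether Theorem~\ref{th:blow} remains true at boundary points or for coefficients that are only H\"older continuous.
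\end{rem}

\noindent\textbf{Plan of the paper.}
After the global estimates of Section~\ref{s:glob}, Section~\ref{s:lp} studies functionals $\io\varphi u^p$, as in \cite{TW,BFLM}. In Section~\ref{s:crit} we let $p$ approach $\frac n2$ and use a weakly singular weight $\varphi$, which yields Theorem~\ref{th:bdd}\,(b). Section~\ref{s:weak} derives part (a) from the symmetrization and small-mass arguments of Senba and Suzuki \cite{SS}. Planar blow-up is constructed in Section~\ref{s:2d} by following a Gaussian-weighted mass. Such masses were used by Wei \cite{Wei} for global existence and by Biler and Zienkiewicz \cite{BZ} for radial blow-up. We need a two-sided estimate without symmetry, and obtain it by modifying the Gaussian near its centre. In Section~\ref{s:nd} we treat $n\ge3$. The profile used there, and the idea of regarding diffusion as a perturbation, are those of \cite{LWZ}. The scheme of damping high derivatives modulo compact terms and then applying Brouwer's theorem is that of \cite{MRRS}.

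\section{Spatially global bounds}\label{s:glob}
We translate $x_0$ to the origin, write $\Om_r(x)=\Om\cap B_r(x)$, $\Om_r=\Om_r(0)$ and $\kappa_0=\|\kappa\|_{L^\infty}$, and let $c,C$ denote positive constants which may change from line to line. We may assume $u_0\not\equiv0$, so that $u>0$ for $t>0$.

The following facts are standard. For H\"older continuous coefficients, \eqref{sys} has a unique classical solution, which depends continuously on $u_0$ and can be continued as long as $u$ is bounded. The Neumann Green function of $1-\Delta$ is positive and is bounded by $C|x-y|^{2-n}$ if $n\ge3$ and by $C(1+|\log|x-y||)$ if $n=2$. Moreover,
\begin{equation}\label{green}
v\ge0\qquad\text{and}\qquad|\nabla v(x,t)|\le C\io|x-y|^{1-n}u(y,t)\dd y .
\end{equation}
For bounded times, the Neumann heat kernel is at most $Ct^{-n/2}\e^{-c|x-y|^2/t}$, and
\begin{equation}\label{heat}
\|\e^{t\Delta}f\|_{L^\infty}\le Ct^{-\frac n{2q}}\|f\|_{L^q},\qquad
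\|\e^{t\Delta}\nabla\cdot F\|_{L^\infty}\le Ct^{-\frac12-\frac n{2q}}\|F\|_{L^q}\qquad(1<q\le\infty).
\end{equation}

\begin{lem}\label{l:mass}
For all $t\in(0,T)$ we have $\io u(\cdot,t)+\int_0^t\io\mu u^2\le\e^{\kappa_0t}\io u_0$.
\end{lem}
\begin{proof}
Apply Gronwall's lemma to $\ddt\io u+\io\mu u^2\le\kappa_0\io u$.
\end{proof}

\section{Localized $L^p$ estimates}\label{s:lp}
In Sections~\ref{s:lp}--\ref{s:weak} we fix a solution as in Theorem~\ref{th:bdd}.

\begin{lem}\label{l:test}
Let $p>1$ and $0\le\varphi\in W^{1,1}(\Om)$ with $|\nabla\varphi|^2/\varphi\in L^1(\Om)$. Then in $(0,T)$
\begin{align*}
\ddt\io\varphi u^p&+\frac{2(p-1)}p\io\varphi|\nabla u^{p/2}|^2+\io(p\mu-p+1)\varphi u^{p+1}\\
&\le\mc R_p(\varphi):=\io\Big(\frac p{2(p-1)}\frac{|\nabla\varphi|^2}\varphi+|\nabla\varphi||\nabla v|+p\kappa_0\varphi\Big)u^p .
\end{align*}
\end{lem}
\begin{proof}
We have
\[
(u^p)_t=\nabla\cdot(\nabla u^p-u^p\nabla v)-\tfrac{4(p-1)}p|\nabla u^{p/2}|^2+(p-1)(u-v)u^p+p\kappa u^p-p\mu u^{p+1}.
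\]
Test with $\varphi$, use $v\ge0$, and apply Young's inequality to $2u^{p/2}\nabla\varphi\cdot\nabla u^{p/2}$.
\end{proof}

For high powers of a fixed cut-off function, the right-hand side is of lower order.

\begin{lem}\label{l:cut}
Let $p>1$, $m=n(p+1)$, and let $\zeta\colon\Ombar\to[0,1]$ be Lipschitz continuous. For each $\eps>0$ there is $C>0$ such that
\[\mc R_p(\zeta^m)+\io\zeta^{m-2}u^p\le\eps\io\zeta^mu^{p+1}+C\qquad\text{in }(0,T).\]
\end{lem}
\begin{proof}
Since $m\ge2(p+1)$, Young's inequality takes care of $\zeta^{m-2}u^p$. It remains to treat $\zeta^{m-1}u^p|\nabla v|=(\zeta^nu)^p\zeta^{n-1}|\nabla v|$. For small $\eta>0$, split the integral in \eqref{green} at $|x-y|=\eta\zeta(x)$. In the inner part $\zeta(y)\ge\zeta(x)/2$, so
\[\zeta^{n-1}|\nabla v|\le C\eta\,\mc M(\zeta^nu)+C\eta^{1-n}\|u\|_{L^1},\]
where $\mc M$ is the Hardy--Littlewood maximal operator. As $\mc M$ is bounded on $L^{p+1}$, the claim follows from H\"older's and Young's inequalities and Lemma~\ref{l:mass} if $\eta$ is small.
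\end{proof}

Both parts of Theorem~\ref{th:bdd} will be reduced to the next criterion.

\begin{lem}\label{l:crit}
Let $q=n+1$ and $m=n(q+1)$. Suppose that for some Lipschitz function $\zeta\colon\Ombar\to[0,1]$ with $\zeta=1$ near $0$,
\begin{equation}\label{crit}
\io\zeta^mu^{q+1}\le\frac1q\io\zeta^m|\nabla u^{q/2}|^2+C\io\zeta^{m-2}u^q\qquad\text{in }(0,T).
\end{equation}
Then $u$ is bounded in $\Om_r\times(0,T)$ for some $r>0$.
\end{lem}
\begin{proof}
Lemma~\ref{l:test}, \eqref{crit} and Lemma~\ref{l:cut} give $\ddt\io\zeta^mu^q\le C$. Since $q>n$, \eqref{green} shows that $\nabla v$ is bounded near $0$. Choose a smooth cut-off function $\varphi$ with sufficiently small support, $\varphi=1$ near $0$ and $\partial_\nu\varphi=0$ on $\partial\Om$. (If $0\in\partial\Om$, take it constant along the normals close to $\partial\Om$.) Then
\[
(\varphi u)_t\le\Delta(\varphi u)-\nabla\cdot(2u\nabla\varphi+\varphi u\nabla v)+u(\Delta\varphi+\nabla\varphi\cdot\nabla v+\kappa\varphi).
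\]
The vector field and the last term are bounded in $L^q(\Om)$, so $\varphi u$ is bounded by \eqref{heat}.
\end{proof}

\section{A localized $L^\infty$ bound in dimensions $n\ge3$}\label{s:crit}
Assume (b) of Theorem~\ref{th:bdd}. The absorption term in Lemma~\ref{l:test} is then useful only for $p<\frac n2$, whereas regularity needs a bound above this exponent. We first record what the exponents $p<\frac n2$ give.

\begin{lem}\label{l:sub}
Let $\eps=\frac\alpha{2(n+2)}$ and $F_r(t)=\int_{\Om_{2r}}(r^{-2}+r^{-1}|\nabla v|)(1+u^{n/2})$. There are $r_0,C>0$ such that for all $x_1\in\Om_{r_0}$, $s>0$, $t\in(0,T)$ and $r\in(0,r_0)$,
\[\int_{\Om_s(x_1)}u(\cdot,t)\le Cs^{n-2-\eps}\qquad\text{and}\qquad\int_0^TF_r\le Cr^{-\alpha/4}.\]
\end{lem}
\begin{proof}
Let $p_0=\frac n{2+\eps}\in(1,\frac n2)$. Then $p_0\mu-p_0+1\ge c$ near $0$. By Lemmas~\ref{l:test} and \ref{l:cut} and Sobolev's inequality, $u$ belongs to $L^\infty_tL^{p_0}_x\cap L^{p_0}_tL_x^{np_0/(n-2)}$ on $\Om_{4r_0}\times(0,T)$ for some $r_0$. With Lemma~\ref{l:mass}, this gives the first claim.

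Interpolation yields $u\in L_t^{n/2}L^b_x$ there, where $\frac nb=2+\eps-\frac4n$. By \eqref{green} and the Hardy--Littlewood--Sobolev inequality, $r^{-1}+|\nabla v|$ is bounded in $L^{n/(1+\eps)}(\Om_{2r})$, uniformly in $r$ and $t$. Since $n-(1+\eps)-\frac n2\cdot\frac nb=1-\frac\alpha4$, H\"older's inequality gives
\[F_r\le Cr^{-\alpha/4}\big(1+\|u\|_{L^b(\Om_{4r_0})}^{n/2}\big).\qedhere\]
\end{proof}

On a ball of radius $r$ we can take $n-2p$ of order $r^\alpha$. A weight with a singularity of the same small order makes the functional subcritical, and the errors it causes are small enough to compensate for the loss $r^{-\alpha/4}$.

\begin{lem}\label{l:weight}
There are $r>0$, $p\in(1,\frac n2)$ and $C>0$ such that, with $\gamma=2(n-2p)$,
\[\int_{\Om_{r/2}(x_1)}|x-x_1|^{-\gamma}u^p(x,t)\dd x\le C\qquad\text{for all }x_1\in\Om_{r/4},\ t\in(0,T).\]
\end{lem}
\begin{proof}
In this proof $r$ is small, and constants do not depend on $r$ or $x_1$. Define $p$ by $\frac1p=\frac2n+L(2r)^\alpha$. Then $p\mu-p+1\ge0$ in $\Om_{2r}$ and $\gamma\le Cr^\alpha$. Let $\zeta=1$ in $B_r$, $\zeta=0$ outside $B_{2r}$, $0\le\zeta\le1$ and $|\nabla\zeta|\le\frac1r$. Put
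\[
d=|x-x_1|,\quad\varphi=\zeta^2\max\Big\{1,\frac r{4d}\Big\}^\gamma,\quad g=\varphi^{1/2}u^{p/2},\quad y=\io g^2,\quad D=\io\varphi|\nabla u^{p/2}|^2 .
\]
We have $|\nabla\varphi|\le\gamma\varphi/d$ where $d<\frac r4$, and $\varphi=\zeta^2$ elsewhere. We extend $g$ boundedly to $H^1(\R^n)$, so that Hardy's inequality reads $\int_{\R^n}(|\nabla g|^2+g^2/d^2)\le C\|g\|_{H^1(\Om)}^2$. Since
\[\|g\|_{H^1(\Om)}^2\le2D+C(\gamma^2+r^2)\io\frac{g^2}{d^2}+CF_r,\]
it follows that $\|g\|_{H^1(\Om)}^2\le C(D+F_r)$.

Let $N=r^{-\alpha/2}$ and consider a time at which $y\le N$. For $s\le\frac r2$,
\[\int_{\Om_s(x_1)}u^p\le(4s/r)^\gamma y\le(8/r)^{\gamma/2}s^{n-2p}N\le2Ns^{n-2p}.\]
Together with Lemma~\ref{l:sub}, this gives $\int_{\Om_s(x_1)}u\le CNs^{n-2}$ for all $s>0$. For $s\le\frac r4$ we split \eqref{green} into the part over $\Om_{2s}(x_1)$, to which we apply Young's convolution inequality, and the remaining dyadic shells. This yields
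\[
\|\nabla v\|_{L^{n/2}(\Om_s(x_1))}\le Cs^{3-\frac np}\|u\|_{L^p(\Om_{2s}(x_1))}+Cs^2\sum_{i\ge1}\frac N{2^is}\le CNs .
\]
On $A_s=\{\frac s2<d\le s\}$, H\"older's and Sobolev's inequalities therefore give
\[\int_{A_s\cap\Om}\frac{|\nabla v|}dg^2\le CN\int_{A_s}\Big(|\nabla g|^2+\frac{g^2}{d^2}\Big).\]
Summing over $s=2^{-i}\frac r4$, we arrive at
\[\mc R_p(\varphi)\le C(\gamma^2+r^2+\gamma N)\|g\|^2_{H^1(\Om)}+CF_r\le Cr^{\alpha/2}D+CF_r .\]
Thus Lemma~\ref{l:test} shows that $y'\le CF_r$ as long as $y\le N$. As $y(0)\le C$ and $\int_0^TF_r\le Cr^{-\alpha/4}$, the value $N$ is never reached if $r$ is small.
\end{proof}

\begin{lem}\label{l:bddn}
The function $u$ is bounded in $\Om_s\times(0,T)$ for some $s>0$.
\end{lem}
\begin{proof}
Fix $r,p,\gamma$ as in Lemma~\ref{l:weight}. For $s<\frac r4$ let $V>0$ solve $-\Delta V+V=u1_{\Om_s}$ with Neumann conditions. By H\"older's inequality,
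\[V(x_1)\le C\int_{\Om_s}|x-x_1|^{2-n}u\le Cs^{\gamma/(2p)}\qquad\text{for }x_1\in\Om_s.\]
Testing the equation for $V$ with $g^2/V$, where $g\in H^1(\Om)$, gives $\int_{\Om_s}ug^2/V\le\|g\|_{H^1}^2$. Hence $\int_{\Om_s}ug^2\le Cs^{\gamma/(2p)}\|g\|^2_{H^1}$. For small $s$ and $g=\zeta^{m/2}u^{q/2}$ with $\zeta$ supported in $B_s$, this implies \eqref{crit}.
\end{proof}

\section{A weak formulation and a localized $L^\infty$ bound in the plane}\label{s:weak}
Let $n=2$. We treat interior and boundary points together by working on a small disc $D$ centred at $0$.

If $0\in\Om$, we take $D\Subset\Om$ and put $J=1$, $k=1$ and $E=\R^2$. If $0\in\partial\Om$, we map a neighbourhood of $0$ in $\Ombar$ onto the upper half of $D$ by a conformal map which is smooth up to the boundary, fixes $0$ and has derivative of modulus one there. We let $J$ be the Jacobian of its inverse, extend $u,v,\kappa,\mu,J$ evenly to $D$, and put $k=2$ and $E=\R\times\{0\}$. In both cases $J$ is positive and Lipschitz continuous, $J(0)=1$, and
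\[Ju_t=\nabla\cdot(\nabla u-u\nabla v)+J(\kappa u-\mu u^2),\qquad-\Delta v=J(u-v)\]
hold weakly in $D$. Fix a radial $\chi\in C_c^\infty(D;[0,1])$ with $\chi=1$ near $0$, and define the measure $\mathrm dM_t=\chi Ju(\cdot,t)\dd x$ on $\R^2$. Its total mass satisfies $|M_t|\le k\io u$.

\begin{lem}\label{l:weak}
For $\phi\in W^{2,\infty}(\R^2)$,
\begin{align*}
\ddt\int\phi\dd M_t&=\int\Delta\phi\dd M_t-\frac1{4\pi}\iint\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}\dd M_t\dd M_t\\
&\quad-\int\phi\mu u\dd M_t+O([\phi]),
\end{align*}
where $[\phi]=\sup(|\phi|+|\nabla\phi|+|x||D^2\phi|)$. The constant depends only on $\Om$, $\chi$, $\kappa_0$ and a bound for $\io u$.
\end{lem}
\begin{proof}
Test with $\chi\phi$. Since $|J-1|\le C|x|$, we have $\int u\Delta(\chi\phi)=\int\Delta\phi\dd M_t+O([\phi])$, and the term with $\kappa$ is $O([\phi])$. Let $\mathrm d\bar M=1_DJu\dd x$. As $v$ is bounded in $L^3$, interior elliptic estimates give
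\[\nabla v(x)=-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\dd\bar M(y)+O(1)\qquad\text{on }\operatorname{supp}\chi.\]
The taxis term equals $\int J^{-1}\nabla(\chi\phi)\cdot\nabla v\dd\bar M$, and for all $x,y\in D$
\[
J^{-1}\nabla(\chi\phi)(x)=\chi(x)\chi(y)\nabla\phi(x)+\chi(x)(\chi(x)-\chi(y))\nabla\phi(x)+F(x),
\]
where $F=(J^{-1}\chi-\chi^2)\nabla\phi+J^{-1}\phi\nabla\chi$. Symmetrizing in $x$ and $y$ turns the first summand into the stated double integral. The second summand is $O([\phi]|x-y|)$. Finally, $F$ has Lipschitz constant $O([\phi])$, so after symmetrization it contributes $O([\phi])$ as well.
\end{proof}

\begin{lem}\label{l:bdd2}
Under assumption (a) of Theorem~\ref{th:bdd}, $u$ is bounded in $\Om_s\times(0,T)$ for some $s>0$.
\end{lem}
\begin{proof}
Let $H(r)=\int_{\Om_r}\frac1\mu$, $K\ge1$ and $r(t)=K\sqrt{T-t}$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:mass},
\[\int_0^T\Big(\int_{\Om_{r(t)}}u\Big)^2\frac{\mathrm dt}{H(r(t))}\le\int_0^T\io\mu u^2<\infty,\]
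whereas $1/H(r(t))$ is not integrable near $T$ by (a). Hence there is $t_1$, as close to $T$ as we like, with $\int_{\Om_{r(t_1)}}u(\cdot,t_1)\le K^{-2}$. For a cut-off function $\phi$ at scale $cr(t_1)$, Lemma~\ref{l:weak} gives $\ddt\int\phi\dd M_t\le Cr(t_1)^{-2}$. Thus $\int\phi\dd M_t\le CK^{-2}$ on $[t_1,T)$, with $C$ independent of $K$.

Since $u$ is bounded up to time $t_1$, for each $\eps>0$ we find $s>0$ with $\int_{\Om_s}u\le\eps$ in $(0,T)$. Let $\zeta$ be supported in $B_s$. The embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$, applied to $\zeta^4u^2$, and the Cauchy--Schwarz inequality give
\[\io\zeta^8u^4\le C\eps\io\zeta^8|\nabla u^{3/2}|^2+C_\zeta\io\zeta^6u^3 .\]
For small $\eps$ this is \eqref{crit}.
\end{proof}

\section{Blow-up at a zero of $\mu$ in the plane}\label{s:2d}
Assume (a) of Theorem~\ref{th:blow}. In the coordinates of Section~\ref{s:weak} we then have $\mu(x)\le L|x|^\alpha$ for some $\alpha\in(0,1]$. We start from a bump whose mass slightly exceeds $8\pi$. The main task is to show that $\|u\|_{L^\infty}$ grows only slightly faster than at the self-similar rate, for then absorption is negligible while the bump stays close to $0$.

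For small $\delta>0$ define $\Psi\colon[0,\infty)\to(0,1]$ by
\[\Psi''(z)=c_\delta\min\{z,1\}^\delta\e^{-z},\qquad\Psi(\infty)=\Psi'(\infty)=0,\qquad\Psi(0)=1,\]
and put $\Phi=-\Psi'$ and $\Phi_0=\Phi(0)$. Then $c_\delta$ and $\Phi_0$ are $1+O(\delta)$. Uniformly in $\delta$, $\Psi$ and $\Phi$ are comparable to $\e^{-z}$, and $1-\Psi$ is comparable to $\min\{z,1\}$. What we gain over $\e^{-z}$ is that $\Psi''(0)=0$. Let
\[w(\sigma,t)=\max_{\xi\in\R^2}\int\Psi(z)\dd M_t(x),\qquad z=\frac{|x-\xi|^2}{4\sigma}.\]
As a function of $\sigma>0$, $w$ increases strictly from $0$ to $|M_t|$, and $\sigma w$ is convex because $\Psi$ is convex. Given a maximizer $\xi$, we write $w_t$ and $w_\sigma$ for the derivatives of the integral with $\xi$ frozen, and set
\[I=\sigma w_\sigma=\int z\Phi(z)\dd M_t,\qquad\Theta=\big||M_t|-8\pi\big|+\int\min\{z,1\}^\delta\dd M_t .\]

\begin{lem}\label{l:gauss}
If $k\io u\le9\pi$ and $\sigma\le1$, then at every maximizer $\xi$
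\[
\sigma w_t=\big(1+O(\delta+\Theta)\big)I+\frac{\Phi_0}{8\pi}w(w-8\pi)-\sigma\int\Psi(z)\mu u\dd M_t+O(\sqrt\sigma+|\xi|).
\]
The constant in the first $O$-term is absolute, and that in the second is independent of $\delta$.
\end{lem}
\begin{proof}
We use the variable $X=(x-\xi)/(2\sqrt\sigma)$ and abbreviate $\Phi_X=\Phi(|X|^2)$. By Lemma~\ref{l:weak}, up to the last two terms of the claim, $\sigma w_t$ equals
\begin{equation}\label{main}
\int(z\Psi''+\Psi')\dd M_t+\frac1{8\pi}\iint K\dd M_t\dd M_t,\qquad
K(X,Y)=\frac{(X\Phi_X-Y\Phi_Y)\cdot(X-Y)}{|X-Y|^2}.
\end{equation}
Put $h(Y)=(\Phi_Y-\Phi_0)Y/|Y|^2$, $j(X)=|X|^2\Phi_X$ and $\omega(X)=\min\{|X|,1\}^{2\delta}$. We claim that
\begin{equation}\label{kernel}
\Big|K-\frac{\Phi_X\Phi_Y+\Phi_XX\cdot h(Y)+\Phi_YY\cdot h(X)}{\Phi_0}\Big|\le C\big(j(X)\omega(Y)+j(Y)\omega(X)\big).
\end{equation}
By symmetry we may assume $|X|\le|Y|$. Since $0\le\Phi_0-\Phi_X\le C\min\{|X|,1\}^{2+2\delta}$, we have $|\Phi_YY\cdot h(X)|\le Cj(Y)\omega(X)$. For the other terms we use
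\[K=\Phi_Y+(\Phi_X-\Phi_Y)\frac{X\cdot(X-Y)}{|X-Y|^2}.\]
If $|X|\ge1$, each of them is $O(j(X))$ by the mean value theorem. If $|X|\le1$, we may replace $\Phi_X/\Phi_0$ by $1$ at a cost of $O(|X|^2\omega(X))$, and it remains to show
\[(\Phi_X-\Phi_Y)\frac{X\cdot(X-Y)}{|X-Y|^2}-X\cdot h(Y)=O(|X|^2\omega(Y)).\]
For $|Y|\le2|X|$ both terms obey this bound separately. For $|Y|>2|X|$ it follows from $\frac{X\cdot(X-Y)}{|X-Y|^2}=-\frac{X\cdot Y}{|Y|^2}+O(\frac{|X|^2}{|Y|^2})$. This proves \eqref{kernel}.

At a maximizer, $\int X\Phi_X\dd M_t=0$. With $P=\Phi_0^{-1}\int\Phi\dd M_t$, we thus obtain
\[\iint K\dd M_t\dd M_t=\Phi_0P^2+O(\Theta I).\]
Next, $G=z\Psi''+z\Psi'-\Psi'-\Psi$ vanishes for $z\ge1$ and satisfies $G'=z(\Psi'''+\Psi'')=O(\delta)$ and $G(0)=\Phi_0-1$. Hence $G=(\Phi_0-1)\Psi+O(\delta)z\Phi$, that is,
\[z\Psi''+\Psi'=(1+O(\delta))z\Phi+\Phi_0\Psi-2\Phi .\]
So \eqref{main} equals $(1+O(\delta+\Theta))I+\Phi_0(w-2P+\frac{P^2}{8\pi})$. Finally, $|P-w|\le CI$ and $|P+w-16\pi|\le C\Theta$, so replacing $P$ by $w$ costs $O(\Theta I)$.
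\end{proof}

We now fix $\gamma=\frac\alpha8$ and choose small positive numbers $\eps_1$, $\eta<\gamma$, $\delta$, $\eps$, $\sigma_0$ in this order, each small in terms of the preceding ones. Let $0\le g\in C_c^\infty(\R^2)$ be radial with $\int g=8\pi+\eps$. For $a\in E$ with $|a|\le\sigma_0^{1/4}$, define $u_0$ by
\[Ju_0=\ell^{-2}g\Big(\frac{x-a}\ell\Big),\]
and by zero outside the coordinate patch. Here $\ell$ is the constant multiple of $\sqrt{\sigma_0}$ for which $w(\sigma_0,0)=8\pi$. By Lemma~\ref{l:mass}, $k\io u\le8\pi+2\eps$ for $t\le3\sigma_0$. As long as $|M_t|>8\pi$, we define $\sigma(t)$ and $A(t)>0$ by
\[w(\sigma(t),t)=8\pi,\qquad A(t)=8\pi-w(\tfrac12\sigma(t),t).\]

At the scale $\sigma(t)$, every maximizer satisfies $\int(1-\Psi)\dd M_t\le2\eps$. It follows that $A\le C\eps$, and that at both scales $\sigma(t)$ and $\frac12\sigma(t)$ every maximizer satisfies
\begin{equation}\label{conc}
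\int\min\{z,1\}\dd M_t\le C\eps,\qquad\text{whence}\qquad\Theta\le C\eps^\delta .
\end{equation}
Thus, in the variable $X$, the measure $M_t$ is $O(\sqrt\eps)$-close to the point mass $8\pi$ at $0$ when tested with bounded Lipschitz functions. All maximizers therefore lie in a small ball on which the Hessian of $\xi\mapsto\int\Psi\dd M_t$ is at most $-c/\sigma$. So at both scales the maximizer is unique and nondegenerate. We denote the one at the scale $\sigma(t)$ by $\xi(t)$. By symmetry, $\xi(t)\in E$ and $\xi(0)=a$. By the implicit function theorem, $\sigma$, $\xi$ and $A$ are continuous in $(a,t)$ and of class $C^1$ in $t>0$.

The next two lemmas concern a time interval $[0,t_1]$ on which
\begin{equation}\label{boot}
t\le3\sigma_0,\quad\sigma\le2\sigma_0,\quad|\xi|\le2\sigma^{1/4},\quad A\ge\sigma^\eta,\quad\|u\|_{L^\infty}\le\sigma^{-1-\gamma}.
\end{equation}

\begin{lem}\label{l:ode}
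Under \eqref{boot} we have $-2\le\sigma'\le-\frac12$, $|\xi'|\le C\sigma^{-1/2}$ and $A\ge2\sigma^\eta$.
\end{lem}
\begin{proof}
Let $I_1$ and $I_2$ be the values of $I$ at the scales $\sigma$ and $\frac\sigma2$. The convex function $s\mapsto s(w(s,t)-8\pi)$ has mean slope $A$ on $[\frac\sigma2,\sigma]$, and its derivatives at the endpoints are $I_2-A$ and $I_1$. Hence
\[I_1\ge A\qquad\text{and}\qquad I_2\le2A .\]
By \eqref{conc}, the two maximizers are at most $\sqrt\sigma$ apart. Therefore \eqref{boot} gives $\Psi\mu\le C\sigma^{\alpha/4}$ at both scales, and the last two terms in Lemma~\ref{l:gauss} are $O(\sigma^\gamma)=O(\sigma_0^{\gamma-\eta}A)$.

Let $\theta=\delta+\eps^\delta+\sigma_0^{\gamma-\eta}$. Differentiating $w(\sigma(t),t)=8\pi$ yields $\sigma'=-1+O(\theta)$. Using this at the scale $\frac\sigma2$, we find
\[-\frac\sigma2A'=\Big(1+\frac{\sigma'}2+O(\theta)\Big)I_2-\Phi_0A\Big(1-\frac A{8\pi}\Big)+O(\theta A)\le C\theta A .\]
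If $\theta$ is small compared with $\eta$, then $A\sigma^{-\eta}$ is nondecreasing. As $A(0)$ does not depend on $\sigma_0$ or $a$, its initial value is at least $2$.

Finally, we differentiate the identity $\int\nabla_\xi\Psi(z)\dd M_t=0$. Its partial derivatives in $\sigma$ and $t$ are $O(\sigma^{-3/2})$, the latter by Lemma~\ref{l:weak} and \eqref{boot}. The inverse of the Hessian is $O(\sigma)$, so $|\xi'|\le C\sigma^{-1/2}$.
\end{proof}

The mass at the scale $\frac\sigma2$ thus falls short of $8\pi$ by at least $\sigma^\eta$. This deficit grows like a power as the scale decreases, which leads to a pointwise bound.

\begin{lem}\label{l:sup}
Under \eqref{boot} we have $\|u\|_{L^\infty}\le\frac12\sigma^{-1-\gamma}$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{small}
w(\sigma(t)^{1+\gamma},t)\le\eps_1\qquad\text{for all }t\in[0,t_1].
\end{equation}
Comparison with $y'=y^2+\kappa_0y$ gives $\|u\|_{L^\infty}\le C_1/\sigma_0$ for $t\le c_1\sigma_0$, where $c_1$ and $C_1$ do not depend on $\sigma_0$. For these times, both \eqref{small} and the lemma follow.

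Now fix $t>c_1\sigma_0$ and write $\sigma=\sigma(t)$, $s=\sigma^{1+\gamma}$ and $s_0=\sigma^{1+\gamma/2}$. Let $C_0\ge1$ be an absolute bound for the factor in front of $I$ in Lemma~\ref{l:gauss}. Put
\[\varsigma(\tau)=s+C_0(t-\tau),\qquad Y(\tau)=w(\varsigma(\tau),\tau)\qquad\text{for }\tau\in[t_0,t],\]
where $t_0>0$ is determined by $\varsigma(t_0)=s_0$. On this interval $\sigma\le\sigma(\tau)\le2\sigma$, and $Y(t_0)\le8\pi-A(t_0)\le8\pi-\sigma^\eta$.

The function $Y$ is Lipschitz continuous, and where it is differentiable its derivative may be computed with any maximizer frozen. If $Y(\tau)\ge\eps_1$, then \eqref{conc} and $\eps\ll\eps_1$ force every maximizer to lie within $C(\eps_1)\sqrt\sigma$ of $\xi(\tau)$. Lemma~\ref{l:gauss} then gives
\[\varsigma Y'\le-\frac{\Phi_0}{8\pi}Y(8\pi-Y)+C\sigma^{1/4}\le-\frac{Y(8\pi-Y)}{16\pi}\]
at almost all times at which $\eps_1\le Y\le8\pi-\frac12\sigma^\eta$. If $Y(t)>\eps_1$, then $Y$ must have stayed in this range throughout. Integrating the inequality for $\log\frac Y{8\pi-Y}$ would yield
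\[\log\frac{\eps_1}{8\pi}\le\log(8\pi)+\eta|\log\sigma|-\frac\gamma{4C_0}|\log\sigma|,\]
which is false if $\eta<\frac\gamma{4C_0}$ and $\sigma_0$ is small. This proves \eqref{small}.

During $[t-s,t]$ we have $u\le\frac1s$, and the part of $u$ not counted by $M$ has mass at most $2\eps$. By \eqref{small}, $u$ therefore has mass at most $C\eps_1$ in every ball of radius $\sqrt s$. Splitting \eqref{green} at the radii $\sqrt{\eps_1s}$, $\sqrt s$ and $\sqrt{s/\eps_1}$ gives $|\nabla v|\le C\sqrt{\eps_1/s}$. Duhamel's formula on $[t-s,t]$, the Gaussian kernel bound and \eqref{heat} now show that
\[\|u(\cdot,t)\|_{L^\infty}\le\frac{C\eps_1}s+\frac{C\sqrt{\eps_1}}s+\kappa_0\le\frac1{2s}.\qedhere\]
\end{proof}

It remains to aim the bump at the origin.

\begin{lem}\label{l:blow2}
For some $a$, the origin is a blow-up point of the solution.
\end{lem}
\begin{proof}
The conditions \eqref{boot} hold strictly at $t=0$. By Lemmas~\ref{l:ode} and \ref{l:sup}, only the one on $\xi$ can be the first to fail. While $\sigma$ stays away from zero, $u$ is bounded and the solution continues. Moreover, $w(\sigma,t)=8\pi$ implies $|M_t|>8\pi$, so $\sigma$ remains defined. Hence, for each $a$, either
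\begin{enumerate}
\item[(1)] $\sigma(t)\to0$ as $t\to T$ for some $T\le2\sigma_0$, and $|\xi|<\sigma^{1/4}$ in $[0,T)$, or
\item[(2)] there is a first time $t_*(a)\ge0$ at which $|\xi|=\sigma^{1/4}$.
\end{enumerate}
Suppose that (2) holds for all $a$. When $\frac12\sigma^{1/4}\le|\xi|\le2\sigma^{1/4}$, we have
\[(|\xi|-\sigma^{1/4})'\ge\tfrac18\sigma^{-3/4}-C\sigma^{-1/2}>0,\]
so $t_*$ is continuous. Then $a\mapsto\sigma_0^{1/4}\xi(t_*)/|\xi(t_*)|$ is a retraction of the ball $\{a\in E\mid|a|\le\sigma_0^{1/4}\}$ onto its boundary, which is impossible.

So (1) holds for some $a$. By \eqref{conc}, balls of radius $2\sqrt{\sigma(t)}\to0$ around $\xi(t)\to0$ carry a mass of at least $7\pi$ with respect to $M_t$. The origin is therefore a blow-up point.
\end{proof}

\section{Blow-up in dimensions $n\ge3$}\label{s:nd}
Assume (b) of Theorem~\ref{th:blow} and let $a=1-\mu(0)>\frac2n$. Fix $j\in\mathbb N$ with
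\[\beta:=\frac1{na}+\frac1{2j}<\frac12 .\]
We write $\mc NW=\nabla(-\Delta)^{-1}W$ for functions on $\R^n$, and $\jy=(1+|y|^2)^{1/2}$. For $n=3$ the following profile was found in \cite{LWZ}.

\begin{lem}\label{l:prof}
There is a smooth radial $Q\colon\R^n\to(0,\frac1a]$ with $Q(0)=\frac1a$ such that $b=\beta y+\mc NQ$ satisfies
\[Q+b\cdot\nabla Q=aQ^2,\qquad Db\ge\tfrac1{2j}\mathrm{Id},\qquad y\cdot b\le\beta|y|^2,\]
and $|\nabla^iQ|+|\nabla^i(Db-\beta\,\mathrm{Id})|\le C_i\jy^{-1/\beta-i}$ for all $i\ge0$.
\end{lem}
\begin{proof}
With $r=|y|$ and $f=r^{-n}\int_0^rQs^{n-1}\dd s$ we have $\mc NQ=-fy$, and the equation becomes
\[rQ'=\frac{Q(aQ-1)}{\beta-f},\qquad rf'=Q-nf .\]
In the variable $\log r$ this is an analytic autonomous system. It has a saddle at $(\frac1a,\frac1{na})$ with eigenvalues $2j$ and $-n$, and the stable direction is the $f$-axis. We take the branch of the unstable manifold on which $Q<\frac1a$. The flow on this analytic curve can be linearized analytically, so $Q$ and $f$ are analytic functions of $r^{2j}$ near $r=0$.

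As long as $0<Q<\frac1a$, we have $f\le\frac1{na}<\beta$ and $Q'<0$. The solution is therefore global and positive, and $Q$ and $f$ decrease. For $r\ge1$ we get $rQ'\le-cQ$, so $Q$ and $f$ are $O(r^{-c})$. Then $rQ'/Q=-\frac1\beta+O(r^{-c})$, which gives $Q\le Cr^{-1/\beta}$. The same bound holds for $f$ because $\frac1\beta<n$. Differentiating the system yields the bounds for the derivatives. Finally, the symmetric matrix $Db$ has the eigenvalues $\beta-f$ and $\beta-f-rf'$.
\end{proof}

Let $X_l$ be the closure of $C_c^\infty(\R^n)$ in the norm $\|W\|_l=\sum_{i\le l}\sup\jy^2|\nabla^iW|$. Then $Q\in X_l$, and $\mc N$ maps $X_l$ boundedly into $C^l_b(\R^n)$. The linearized operator
\[\mc LW=-b\cdot\nabla W+(2aQ-1)W-\mc NW\cdot\nabla Q\]
is a bounded perturbation of a transport operator, and so generates a $C_0$-semigroup $S(\tau)$ on each $X_l$.

\begin{lem}\label{l:damp}
Let $l\ge4j$ and $c_0=\frac{1-2\beta}2$. There are $\eta,C>0$ with the following property. If $W\in C^1([\tau_0,\tau_1];X_l)\cap C^0([\tau_0,\tau_1];X_{l+2})$ solves
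\begin{equation}\label{lin}
W_\tau+B\cdot\nabla W-\eps(\tau)\Delta W=\mc LW+R
\end{equation}
with $0\le\eps\le\eta$ and $\|B\|_{C^l_b}\le\eta$, then
\[\|W(\tau)\|_l\le\e^{-c_0(\tau-\tau_0)}\|W(\tau_0)\|_l+C\int_{\tau_0}^\tau\e^{-c_0(\tau-s)}\big(\|W(s)\|_{L^\infty}+\|R(s)\|_l\big)\dd s .\]
\end{lem}
\begin{proof}
We differentiate \eqref{lin} $i\le l$ times and evaluate at a maximum point of $|Z_i|$, where $Z_i=\jy^2\nabla^iW$. There $Z_i\cdot\nabla Z_i=0$ and $Z_i\cdot\Delta Z_i\le0$. The weight contributes a growth rate of at most $b\cdot\nabla\log\jy^2\le2\beta$. The terms in which exactly one derivative falls on $b$ contribute at most $-\frac i{2j}$. All remaining terms involving $B$ or $\eps$ are bounded by $C\eta\|W\|_l$.

For $i=l$ we use $2aQ-\frac l{2j}\le0$. For $i<l$ we count $2aQZ_i$ among the lower-order terms. The coefficients of these terms are derivatives of $Q$ and $Db$, or $Q$ itself, and are all $O(\jy^{-2})$. Summing over $i$, we obtain for the upper Dini derivative
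\[
\frac{\mathrm d^+}{\mathrm d\tau}\|W\|_l\le-(1-2\beta-C\eta)\|W\|_l+C\big(\|W\|_{C^{l-1}_b}+\|\mc NW\|_{C_b^l}+\|R\|_l\big).
\]
For each $\theta>0$, both $\|W\|_{C_b^{l-1}}$ and $\|\mc NW\|_{C^l_b}$ are at most $\theta\|W\|_l+C_\theta\|W\|_{L^\infty}$. For the first this is interpolation. For the second, write the kernel of $\mc N$ as a $C_c^\infty$ function plus parts supported near $0$ and near infinity, which have small norm as operators from $X_0$ to $L^\infty$. Gronwall's lemma completes the proof.
\end{proof}

From now on $l=4j$.

\begin{lem}\label{l:split}
There are $c_1>0$ and a projection $P$ of finite rank on $X_l$, commuting with $S(\tau)$, such that $\|S(\tau)(1-P)\|\le C\e^{-c_1\tau}$ and all eigenvalues of $\mc L$ on $PX_l$ have nonnegative real part.
\end{lem}
\begin{proof}
By Lemma~\ref{l:damp} and density,
\[\|S(\tau)W\|_l\le\e^{-c_0\tau}\|W\|_l+C\sup_{s\le\tau}\|S(s)W\|_{L^\infty}.\]
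For $\|W\|_l\le1$, the functions $(s,y)\mapsto(S(s)W)(y)$ on $[0,\tau]\times\R^n$ are uniformly Lipschitz continuous and decay uniformly in $y$. By the Arzel\`a--Ascoli theorem they form a precompact set for the supremum norm. Hence the image of the unit ball under $S(\tau)$ is covered by finitely many balls of radius $3\e^{-c_0\tau}$.

The essential spectral radius of an operator does not exceed this measure of noncompactness \cite{Nus}. It is thus less than one for large $\tau$, which means that $S$ is quasi-compact. The generator of a quasi-compact semigroup has only finitely many spectral points with nonnegative real part, all of them eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace \cite[Section~V.3]{EN}.
\end{proof}

Fix $0<\delta<\frac12\min\{\frac\beta2,c_0,c_1\}$ and a Euclidean norm $|\cdot|$ on $PX_l$ for which $\langle\mc Lp,p\rangle\ge-\frac\delta2|p|^2$. By density there is a subspace $\mc Y\subset C_c^\infty(\R^n)$ which $P$ maps bijectively onto $PX_l$.

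Choose $\rho>0$ such that $B_{4\rho}\Subset\Om$ and $\kappa,\mu$ are smooth on $\overline{B_{4\rho}}$. Choose cut-off functions $\chi\in C_c^\infty(B_{3\rho})$ with $\chi=1$ in $B_{2\rho}$ and $\chi_0\in C_c^\infty(B_{\rho/2})$ with $\chi_0=1$ near $0$. For large $\tau_0$ we put $T=\e^{-\tau_0}$ and
\[\tau=-\log(T-t),\qquad y=\e^{\beta\tau}x,\qquad U(y,\tau)=\e^{-\tau}(\chi u)(x,t),\qquad W=U-Q .\]
Given $p\in PX_l$ with $|p|\le\e^{-\delta\tau_0}$, we take
\[u_0(x)=\e^{\tau_0}\big(\chi_0(x)Q(y)+Y(y)\big),\]
where $Y\in\mc Y$ is determined by $PW(\tau_0)=p$. Since $\|(1-\chi_0)Q\|_{l+2}\le C\e^{-(1-2\beta)\tau_0}$, we have $\|W(\tau_0)\|_{l+2}\le C\e^{-\delta\tau_0}$. Here and below, constants are independent of $\tau_0$ and $p$. For large $\tau_0$ we get $|Y|\le\frac12Q$, so that $0\le u_0\le C|x|^{-1/\beta}$ and $\io u\le C$. By interior regularity, $u$ is smooth in $B_{4\rho}$ as long as it exists, and $W$ depends continuously on $(p,\tau)$ in every $X_i$.

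\begin{lem}\label{l:pert}
Let $\tau_0$ be large, and suppose that on $[\tau_0,\tau_1]$
\begin{equation}\label{boot2}
|PW|\le2\e^{-\delta\tau},\qquad\|W\|_{l+2}\le\e^{-3\delta\tau/4},\qquad u\le\Lambda:=\e^{(1-2\beta)\tau}\ \text{ in }\Om\setminus B_{2\rho}.
\end{equation}
Then $u\le1$ in $\Om\setminus B_\rho$, and $W$ solves \eqref{lin} with $\eps=\e^{-(1-2\beta)\tau}$,
\[\|B\|_{C_b^{l+2}}\le C\e^{-3\delta\tau/4}\qquad\text{and}\qquad\|R\|_{l+2}\le C\e^{-3\delta\tau/2}.\]
\end{lem}
\begin{proof}
Since $U\le C\jy^{-2}$, we have $u\le C\Lambda$ outside $B_{\rho/2}$. By \eqref{green}, $|\nabla v|\le C\Lambda$ outside $B_{3\rho/4}$. Take a smooth $\zeta$ with values in $[0,1]$, $\zeta=0$ in $B_{3\rho/4}$ and $\zeta=1$ outside $B_\rho$, and take $m>2$ with $(1-2\beta)(1+\frac2m)<1$. Where $z=\zeta^mu$ is positive, it satisfies
\[z_t-\Delta z+\Big(\nabla v+2m\frac{\nabla\zeta}\zeta\Big)\cdot\nabla z\le C\Lambda\zeta^{m-2}u\le C\Lambda^{1+2/m}(1+z).\]
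As $z=0$ initially and $\int_0^T\Lambda^{1+2/m}\dd t\to0$ for $\tau_0\to\infty$, the maximum principle gives $z\le1$. Because $u_0=0$ outside $B_{\rho/2}$, interior regularity then bounds every spatial derivative of $u$ and $v$ on compact subsets of $\{\rho<|x|<4\rho\}$, uniformly in time.

Let $\tilde u=\chi u$, let $\tilde v=(1-\Delta)^{-1}\tilde u$ in $\R^n$, and let $h=v-\tilde v$. Then $(1-\Delta)h=(1-\chi)u$ in $\Om$ and $\|h\|_{L^1(\Om)}\le C$, so all spatial derivatives of $h$ are bounded near $\overline{B_{3\rho}}$. We extend $h$, $\kappa$ and $\mu$ from $B_{3\rho}$ to $\R^n$ with bounded derivatives. Then
\[\tilde u_t=\Delta\tilde u-\nabla(\tilde v+h)\cdot\nabla\tilde u+(1-\mu)\tilde u^2+(\kappa-h-\tilde v)\tilde u+g,\]
where $g$ is supported in $\{2\rho\le|x|\le3\rho\}$ and has bounded spatial derivatives. With $\lambda=\e^{-\beta\tau}$ and $V=(\lambda^2-\Delta_y)^{-1}U$, this becomes \eqref{lin} for
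\begin{align*}
B&=\mc NW+B_1,\qquad B_1=\nabla V-\mc NU+\e^{-(1-\beta)\tau}\nabla_xh,\\
R&=aW^2-B_1\cdot\nabla Q+\eps\Delta Q+(\mu(0)-\mu)U^2+\big(\e^{-\tau}(\kappa-h)-\lambda^2V\big)U+\e^{-2\tau}g .
\end{align*}
The kernel $\Gamma_\lambda$ of $(\lambda^2-\Delta)^{-1}$ satisfies
\[\lambda^2\Gamma_\lambda\le C\lambda^{1/2}|y|^{1/2-n}\qquad\text{and}\qquad|\nabla\Gamma_\lambda-\nabla\Gamma_0|\le C\lambda^{1/2}|y|^{3/2-n}.\]
Convolution with either power of $|y|$ maps $X_0$ into $L^\infty$. Hence $B_1$ and $\lambda^2V$ are $O(\lambda^{1/2})$ in $C_b^{l+2}$. Moreover, $\|(\mu(0)-\mu)U^2\|_{l+2}\le C\lambda$ because $|\mu(0)-\mu|\le C\lambda|y|$, and $\|\e^{-2\tau}g\|_{l+2}\le C\e^{-2\tau}\lambda^{-2}$. The claimed bounds follow from \eqref{boot2} and the choice of $\delta$.
\end{proof}

\begin{lem}\label{l:blown}
If $\tau_0$ is large, then for some $p$ the solution exists in $[0,T)$ and satisfies $(T-t)u(0,t)\to\frac1a$ as $t\to T$.
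\end{lem}
\begin{proof}
Under \eqref{boot2}, Lemma~\ref{l:pert} shows that $W_\tau=\mc LW+\tilde R$, where $\tilde R=R-B\cdot\nabla W+\eps\Delta W$ satisfies $\|\tilde R\|_l\le C\e^{-3\delta\tau/2}$. Duhamel's formula and Lemma~\ref{l:split} give $\|(1-P)W\|_l\le C\e^{-\delta\tau}$, and hence $\|W\|_l\le C\e^{-\delta\tau}$. Lemma~\ref{l:damp}, applied with $l+2$ in place of $l$, recovers the two lost derivatives and yields $\|W\|_{l+2}\le C\e^{-\delta\tau}$.

Thus the second and third conditions in \eqref{boot2} hold strictly, and the solution can be continued as long as the first one holds. Furthermore, $q=\e^{\delta\tau}PW$ satisfies
\[\frac{\mathrm d}{\mathrm d\tau}|q|^2\ge\delta|q|^2-C\e^{-\delta\tau/2}|q|>0\qquad\text{whenever }\tfrac12\le|q|\le2 .\]
If $|q|$ reached the value $1$ for every $p$, the first such time would depend continuously on $p$. The value of $q$ at that time would then define a retraction of the unit ball of $PX_l$ onto its boundary, which is impossible. (If $P=0$, there is nothing to choose.) So for some $p$, \eqref{boot2} holds for all $\tau\ge\tau_0$, and $U(0,\tau)\to Q(0)=\frac1a$.
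\end{proof}

\section{Conclusion: Proofs of Theorems~\ref{th:char}, \ref{th:bdd} and \ref{th:blow}}
\begin{proof}[Proof of Theorem~\ref{th:bdd}]
Case (a) is Lemma~\ref{l:bdd2}, and case (b) is Lemma~\ref{l:bddn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blow}]
Case (a) is Lemma~\ref{l:blow2}, and case (b) follows from Lemma~\ref{l:blown}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
If $n=2$ and $\mu(x_0)>0$, then $\int_{\Om_r(x_0)}\frac1\mu\le Cr^2$ for small $r$, so (a) of Theorem~\ref{th:bdd} holds. If $n\ge3$ and $\mu(x_0)\ge\frac{n-2}n$, then (b) holds by H\"older continuity. In both cases $x_0\notin\mc P$. The reverse inclusions are Theorem~\ref{th:blow}.
\end{proof}

\end{document}
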